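\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb,amsthm,fullpage,hyperref}
\newcommand\GL{\operatorname{GL}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\z{\mathbf{z}}
\newcommand\gb{\mathbf{g}}
\newcommand\oo{\mathfrak{o}}
\newcommand\pp{\mathfrak{p}}
\newcommand\Sys{\mathfrak{S}}
\newcommand\W{\mathcal{W}}
\newcommand\one{\mathbf{1}}
\newcommand\Gn{\widetilde{G}}
\newcommand\Bn{\widetilde{B}}
\newcommand\Tn{\widetilde{T}}
\newcommand\ul[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

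\begin{document}

\title{Metaplectic Iwahori Whittaker functions, one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E50; Secondary: 82B23, 11F70, 20C08}

\begin{abstract}
Brubaker, Buciumas, Bump and Gustafsson proved that the values of Iwahori Whittaker functions on an $n$-fold metaplectic cover of $\GL_r(F)$ are partition functions of a supersymmetric lattice model. We give a short proof of their theorem. Passing to vectors fixed by the pro-$p$ Iwahori subgroup, we derive three relations among Whittaker values from a cyclic symmetry and one $2\times2$ matrix identity. These relations produce the Boltzmann weights of a single column of the model, and the theorem follows by induction on the columns. The proof uses no Yang--Baxter equation, no intertwining operators and no cell decomposition of the Jacquet integral.
\end{abstract}

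\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Brubaker, Buciumas, Bump and Gustafsson \cite[Theorem~A]{BBBG}. That theorem is the identity
\begin{equation}\label{eq:intro}
 Z(\Sys_{\mu,\theta,w})(\z)=\z^\rho\,\phi_{\theta,w}(\z;\varpi^{-\lambda}w')
\end{equation}
between the partition function of a lattice model and a value of a metaplectic Iwahori Whittaker function. The proof has three parts, one in each of the remaining sections:
\begin{itemize}
\item a list of the ways to fill in one column of the lattice;
\item three relations among Whittaker values of pro-$p$ Iwahori fixed vectors;
\item a check that the relations reproduce the list.
\end{itemize}
From \cite{BBBG} we take only the definitions of the two sides of \eqref{eq:intro}, and we recall these in full.

The history of \eqref{eq:intro} begins with the formula of Shintani \cite{Shintani} and Casselman and Shalika \cite{CS} for the spherical Whittaker function. For $\GL_r$, Tokuyama's identity \cite{Tokuyama} turns this formula into a sum over Gelfand--Tsetlin patterns, which is the partition function of a six-vertex model \cite{BBF}. Lattice models were then found for spherical vectors on metaplectic covers \cite{mice,BBB} and for Iwahori fixed vectors on the linear group \cite{BBBGIwahori}. The model of \cite{BBBG} combines these two extensions.

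We know of two earlier routes to \eqref{eq:intro}. The proof in \cite{BBBG} shows that both sides obey the same recurrence in $w$. For the lattice model this comes from a Yang--Baxter equation, which is reduced to the case $n=r=5$ and verified by computer. For the Whittaker function it comes from the action of intertwining operators on Iwahori fixed vectors, going back to Casselman \cite{Casselman}, and on Whittaker functionals, computed by Kazhdan and Patterson \cite{KP} and McNamara \cite{McNamaraCS}.

The second route is due to Naprienko \cite{Naprienko}, who extends McNamara's work \cite{McNamaraDuke} on the spherical case. He decomposes the unipotent radical into cells, evaluates the Jacquet integral on each cell, and passes from colored Lusztig data through Gelfand--Tsetlin patterns to lattice states. He carries this out for a dual model, and notes that another reduced word leads to the model of \cite{BBBG}. His is the closest earlier proof to ours, since it also avoids intertwining operators and the Yang--Baxter equation.

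\subsection{Columns of the lattice model}
Each color is carried by a single path, and each column of the monochrome model can carry only one color. So at most one thing happens in a column: the path of that color enters from the top, or it drops from one row to a lower one. This makes the column transfer matrix easy to write down, and we need nothing else about the model except a rescaling of its weights.

\subsection{Connecting columns to metaplectic groups}
A vertical cut through the lattice meets a mixture of colors and supercolors. We attach a Whittaker value to every such mixture. At the right boundary, where there are only colors, it is the value we want. At the left boundary, where there are only supercolors, it is the integral of a constant. The values in between come from vectors fixed by the pro-$p$ Iwahori subgroup, with the supercolors recording a character of the compact torus. Moving the cut by one column requires only sums over the residue field. No formula for the metaplectic cocycle is needed, because the one nontrivial matrix identity takes place in $\GL_r(\oo)$, where the cover splits.

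\subsection{Connections to other works}
The ingredients are of familiar kinds. Lemma~\ref{lem:action} is a Hecke algebra computation in the manner of Iwahori and Matsumoto \cite{IM}. Gao, Gurevich and Karasiewicz \cite{GGK} showed the advantage of the pro-$p$ level for the Gelfand--Graev representation of a cover, and Proposition~\ref{prop:relations} should be seen as an explicit form, for $\GL_r$, of the module structure they study. The relation \eqref{eq:G} has the shape of a $q$-wedge relation of Kashiwara, Miwa and Stern \cite{KMS}; see \cite{BBBGVertex,Buciumas} for the link between such relations and Whittaker functions.

Combining a cyclic shift with exchange relations is the method of Knop \cite{Knop} and Sahi \cite{Sahi} for nonsymmetric Macdonald polynomials. Haglund, Haiman and Loehr \cite{HHL} used it to prove a combinatorial formula, and Borodin and Wheeler \cite{BW} studied those polynomials through column operators. Our induction is also related to the folded alcove walks of \cite{PRS}. What we add is the assignment of a Whittaker value to each cut, and the resulting proof of \eqref{eq:intro}.

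\medskip\noindent\textbf{Contents.}
Section~\ref{sec:lattice} recalls the model, describes its columns in Lemma~\ref{lem:column} and rescales its weights in Lemma~\ref{lem:gauge}. Section~\ref{sec:whittaker} recalls the Whittaker functions, computes a base case in Proposition~\ref{prop:base} and proves the three relations in Proposition~\ref{prop:relations}. Theorem~\ref{thm:main} is stated and proved in Section~\ref{sec:main}.

\section{The supersymmetric lattice model}\label{sec:lattice}

Fix positive integers $r$ and $n$. The group $S_r$ acts on $\Z^r$ by $we_j=e_{w(j)}$. We write $\ell$ for its length function and $w_0$ for its longest element, and put $\rho=(r-1,\dots,1,0)$. The symbol $\one(\cdot)$ is $1$ if the enclosed condition holds and $0$ otherwise.

\subsection{The monochrome model}
The model depends on $\z\in(\C^\times)^r$, a number $v>0$ and a function $g:\Z/n\Z\to\C$. The last two will be specified in Section~\ref{sec:prelim}. Put
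\[
 \sigma=\sqrt v,\qquad \beta=(1-v)/\sigma,\qquad \gamma(d)=g(d)/\sigma .
\]
There are $r$ \emph{colors} $1,\dots,r$ and $n$ supercolors, or \emph{scolors}, written $\ul y$ with $y\in\Z/n\Z$. Our color $j$ is called $c_{r+1-j}$ in \cite{BBBG}.

The grid has rows $1,\dots,r$, numbered from the top, and columns $1,\dots,M$, numbered from the \emph{right}. Here $M$ is a sufficiently large multiple of $nr$. Column $rb+j$, where $1\leqslant j\leqslant r$, has \emph{block} $b$ and \emph{color} $j$. A \emph{state} gives each horizontal edge a color or a scolor, and declares each vertical edge empty ($+$) or filled ($\bullet$), so that every vertex appears in Table~\ref{tab:weights}. A filled edge is regarded as carrying the color of its column. Then each color runs along paths that move right and down.

\begin{table}[ht]
\[
\renewcommand\arraystretch{1.25}
\begin{array}{|l|c|c|c|c|c|c|}\hline
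 &\texttt a_1&\texttt a_2&\texttt b_1&\texttt b_2&\texttt c_1&\texttt c_2\\ \hline
\text{left, right}&\ul y,\ \ul y&k,\ k&\ul y,\ \ul y&k,\ k&j,\ \ul b&\ul b,\ j\\
\text{top, bottom}&+,\ +&\bullet,\ \bullet&\bullet,\ \bullet&+,\ +&+,\ \bullet&\bullet,\ +\\ \hline
\text{weight}&1&\begin{smallmatrix}v&\text{if }k>j\\ z_i&\text{if }k=j\\ 1&\text{if }k<j\end{smallmatrix}&g(y-b)&\begin{smallmatrix}z_i&\text{if }k=j\\ 1&\text{if }k\ne j\end{smallmatrix}&(1-v)z_i&1\\[4pt] \hline
\text{reduced weight}&1&1&\gamma(y-b)&\begin{smallmatrix}z_i&\text{if }k=j\\ 1&\text{if }k\ne j\end{smallmatrix}&\beta z_i&1\\[2pt] \hline
\end{array}
\]
\caption{The vertices in row $i$ of a column with block $b$ and color $j$. Here $k$ is any color and $\ul y$ is any scolor.}
\label{tab:weights}
\end{table}

Let $\mu\in\Z_{\geqslant0}^r$, $\theta\in(\Z/n\Z)^r$ and $w\in S_r$, and set
\[
 m_j=r\mu_j+j\qquad(1\leqslant j\leqslant r).
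\]
The system $\Sys_{\mu,\theta,w}$ consists of the states with the following boundary. The top edge is filled exactly in the columns $m_1,\dots,m_r$, and all bottom edges are empty. The left edge of row $i$ carries $\ul{\theta_i}$, and the right edge of row $w(j)$ carries the color $j$.

The \emph{partition function} $Z(\Sys_{\mu,\theta,w})$ is the sum over these states of the product of the weights of all vertices. The fused models of \cite{BBBG} have the same partition function by construction. We write $Z^\circ$ for the same sum formed with the reduced weights.

The order of the colors along the top boundary is recorded by the permutation $w_\mu$ such that
\[
 w_\mu(j)<w_\mu(k)\iff m_j>m_k .
\]
Thus the $i$-th color from the left is $w_\mu^{-1}(i)$. In the notation of \cite{BBBG}, the top boundary reads $w_\mu P$.

\begin{definition}[\cite{BBBGIwahori}]
Let $w'\in S_r$. A weight $\lambda\in\Z^r$ is \emph{$w'$-almost dominant} if, for each $i<r$, we have $\lambda_i-\lambda_{i+1}\geqslant0$ when $w'^{-1}(i)<w'^{-1}(i+1)$, and $\lambda_i-\lambda_{i+1}\geqslant-1$ otherwise.
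\end{definition}

\begin{lemma}\label{lem:dominant}
The weight $\lambda=w'\mu-\rho$ is $w'$-almost dominant if and only if $w'=w_\mu$.
\end{lemma}

\begin{proof}
Put $j=w'^{-1}(i)$ and $k=w'^{-1}(i+1)$, so that $\lambda_i-\lambda_{i+1}=\mu_j-\mu_k-1$. The condition at $i$ asks for $\mu_j>\mu_k$ if $j<k$, and for $\mu_j\geqslant\mu_k$ if $j>k$. In both cases it says that $m_j>m_k$.
\end{proof}

\subsection{The fillings of a column}
For $0\leqslant m\leqslant M$, \emph{cut} $m$ is the set of $r$ horizontal edges that have exactly $m$ columns to their right. The color $j$ is \emph{present} at cut $m$ if $m_j>m$. An \emph{$m$-word} is a labeling of cut $m$ that uses each present color exactly once and has scolors on the remaining edges. The right boundary is a $0$-word.

\begin{lemma}\label{lem:column}
Let column $m+1$ have block $b$ and color $j$, and let $u$ be an $m$-word. If $j$ occurs in $u$, let $i$ be its row, and for $0\leqslant h<i$ put
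\[
 \Gamma(h,i)=\prod\gamma(y-b),
\]
where the product is over the rows strictly between $h$ and $i$ in which $u$ has a scolor $\ul y$. The fillings of the column with $u$ on its right are listed below, by the word $u'$ on its left and the reduced weight.
\begin{enumerate}
\item[(a)] If $m_j\leqslant m$, then $u'=u$, with reduced weight $1$.
\item[(b)] If $m_j=m+1$, then $u'$ is $u$ with $j$ replaced by $\ul b$, with reduced weight $\Gamma(0,i)$.
\item[(c)] If $m_j>m+1$, one filling has $u'=u$ and reduced weight $z_i$. There is one more for each row $h<i$ in which $u$ has $\ul b$. For it, $u'$ is $u$ with rows $h$ and $i$ interchanged, and the reduced weight is $\beta z_h\Gamma(h,i)$.
\end{enumerate}
In all cases $u'$ is an $(m+1)$-word, and there is no vertex of type $\texttt a_2$ with $k=j$.
\end{lemma}

\begin{proof}
The bottom edge is empty, so a maximal run of filled edges ends at a vertex of type $\texttt c_2$, which has $j$ on its right. Hence there is no run in case (a). In the other cases there is at most one, and it ends in row $i$. A run starts either at the top edge, which is filled only in case (b), or at a vertex of type $\texttt c_1$, which has $\ul b$ on its right. At all other vertices the left and right labels agree. The weights are now read from Table~\ref{tab:weights}.
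\end{proof}

\subsection{Rescaling the weights}

\begin{lemma}\label{lem:gauge}
We have $Z(\Sys_{\mu,\theta,w})=\sigma^{\ell(w)+\ell(w_\mu)}Z^\circ(\Sys_{\mu,\theta,w})$.
\end{lemma}

\begin{proof}
Fix a state. By Lemma~\ref{lem:column}, each cut $m$ carries an $m$-word. Let $A^+$ and $A^-$ count the vertices of type $\texttt a_2$ with $k>j$ and with $k<j$, and let $C$ count those of types $\texttt b_1$ and $\texttt c_1$. The weight of the state is $\sigma^{2A^++C}$ times its reduced weight.

The sum $A^++A^-+C$ counts the vertices whose bottom edge is filled. The path of color $j$ descends from row $1$ to row $w(j)$, so it contains $w(j)-1$ such edges. Therefore
\[
 A^++A^-+C=\tbinom r2 .
\]
At each cut, list the present colors from bottom to top, followed by the other colors in decreasing order of $m_j$. As the cut moves to the right, the list changes only through the vertices of type $\texttt a_2$, each of which turns an adjacent pair $k,j$ into $j,k$. At the left boundary the list is $w_\mu^{-1}(1),\dots,w_\mu^{-1}(r)$, with $\binom r2-\ell(w_\mu)$ increasing pairs. At the right boundary it is $w^{-1}(r),\dots,w^{-1}(1)$, with $\ell(w)$ increasing pairs. Therefore
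\[
 A^+-A^-=\ell(w)+\ell(w_\mu)-\tbinom r2 .
\]
Adding the two equations gives $2A^++C=\ell(w)+\ell(w_\mu)$.
\end{proof}

\section{Metaplectic Iwahori Whittaker functions}\label{sec:whittaker}

\subsection{Metaplectic preliminaries}\label{sec:prelim}
The setting is that of \cite[Sections~3.1 and~4.1]{BBBG}; see \cite{KP,McNamaraPS,McNamaraCS} for the underlying constructions.

Let $F$ be a non-archimedean local field with ring of integers $\oo$, maximal ideal $\pp=\varpi\oo$ and residue characteristic $p$. Assume that $q=|\oo/\pp|$ is congruent to $1$ modulo $2n$, and put $v=q^{-1}$. We identify the group $\boldsymbol\mu_n$ of $n$-th roots of unity in $F$ with a subgroup of $\C^\times$. The Hilbert symbol gives a character $\epsilon(t)=(t,\varpi)_n$ of $(\oo/\pp)^\times$ of order $n$, with $\epsilon(-1)=1$. Let $\psi$ be a character of $F$ that is trivial on $\oo$ but not on $\pp^{-1}$. The function $g$ in the lattice model is the Gauss sum
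\begin{equation}\label{eq:gauss}
 g(d)=v\sum_{t\in(\oo/\pp)^\times}\epsilon(t)^d\,\psi(t/\varpi).
\end{equation}

In $\GL_r(F)$, let $B=TN$ be the upper triangular Borel subgroup and $N^-$ the lower unitriangular subgroup, and let $K=\GL_r(\oo)$. The modular character of $B$ is given by $\delta(\diag(t_1,\dots,t_r))=\prod_i|t_i|^{r+1-2i}$.

The group $\Gn$ is a central extension of $\GL_r(F)$ by $\boldsymbol\mu_n$, and $\Bn$, $\Tn$ are the preimages of $B$, $T$. We use only two properties of $\Gn$. It splits over $N$, $N^-$ and $K$, and commutators in $\Tn$ are given by
\begin{equation}\label{eq:commutator}
 [t^\lambda,t'^{\lambda'}]=(t,t')_n^{\lambda\cdot\lambda'}\qquad(t,t'\in F^\times,\ \lambda,\lambda'\in\Z^r).
\end{equation}
We fix a splitting over $K$ and so regard $K$, and in particular the permutation matrices, as lying in $\Gn$. The groups $N$ and $N^-$, their root subgroups, and all pro-$p$ groups are $n$-divisible. They have no nontrivial homomorphism to $\boldsymbol\mu_n$, and hence at most one lift. Their lifts are therefore compatible with inclusion and conjugation, and we use this without further comment. Finally, we lift the elements $\varpi^\lambda$ so that
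\begin{equation}\label{eq:lifts}
 \varpi^\lambda\varpi^{\lambda'}=\varpi^{\lambda+\lambda'},\qquad w\varpi^\lambda w^{-1}=\varpi^{w\lambda}\quad(w\in S_r).
\end{equation}

\begin{remark}
Such lifts exist. A lift of $\varpi^{e_1}$ commutes with the root subgroups of the lower $\GL_{r-1}$ block, by uniqueness of their lifts, and with diagonal sign matrices, by \eqref{eq:commutator}. So it commutes with the permutations fixing $1$. Its conjugates under $S_r$ then define the $\varpi^{e_i}$, and these commute by \eqref{eq:commutator}.

The second condition in \eqref{eq:lifts} is a normalization left implicit in \cite{BBBG}. Some normalization is needed: any other multiplicative lift is $\zeta^\lambda\varpi^\lambda$ with $\zeta\in\boldsymbol\mu_n^r$, and using it multiplies \eqref{eq:phi} below by the root of unity $\zeta^{\theta-\lambda-\rho}$.
\end{remark}

Let $V$ be the genuine unramified $\Tn$-module with parameter $\z^{-1}$. It is generated by a vector $v_0$ that is fixed by $T\cap K$ and satisfies $\varpi^\lambda v_0=\z^{-\lambda}v_0$ for $\lambda\in n\Z^r$. The vectors $\xi_\eta=\z^{-\eta}\varpi^{-\eta}v_0$ depend only on $\eta\in(\Z/n\Z)^r$ and form a basis of $V$. By \eqref{eq:commutator},
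\begin{equation}\label{eq:V}
 \varpi^{-\lambda}\xi_\eta=\z^\lambda\xi_{\eta+\lambda},\qquad
 \diag(t_1,\dots,t_r)\,\xi_\eta=\prod_i\epsilon(t_i)^{-\eta_i}\,\xi_\eta\quad(t_i\in\oo^\times).
\end{equation}
Let $N$ act trivially on $V$. The principal series $I=I(\z^{-1})$ consists of the smooth functions $f:\Gn\to V$ with $f(\mathbf b\gb)=\delta^{1/2}(\mathbf b)\,\mathbf b\cdot f(\gb)$ for $\mathbf b\in\Bn$. The group $\Gn$ acts on $I$ by right translation $\pi$.

For $x\in N^-$ put $\psi(x)=\psi(\sum_ix_{i+1,i})$, and give $N^-\cap K$ volume $1$. The Whittaker functional indexed by $\theta\in(\Z/n\Z)^r$ is
\[
 \Omega_\theta(f)=\text{the coefficient of $\xi_{\theta-\rho}$ in }\int_{N^-}f(x)\psi(x)^{-1}\,dx .
\]
It satisfies $\Omega_\theta(\pi(x)f)=\psi(x)\Omega_\theta(f)$ for $x\in N^-$. The integral converges absolutely for $\z$ in a nonempty open set and is defined elsewhere by analytic continuation, so we may assume that it converges.

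Let $J$ and $J_1$ consist of the elements of $K$ that are, modulo $\pp$, lower triangular and lower unitriangular respectively. Then $J_1$ is a pro-$p$ group, and $\Gn$ is the disjoint union of the sets $\Bn wJ=\Bn wJ_1$ with $w\in S_r$. Let $\Phi_w\in I$ be the $J$-fixed vector supported on $\Bn wJ$ with $\Phi_w(w)=v_0$. The \emph{Iwahori Whittaker functions} are given by
\begin{equation}\label{eq:phi}
 \phi_{\theta,w}(\z;\varpi^{-\lambda}w')=\delta^{1/2}(\varpi^{-\lambda})\,\Omega_\theta\bigl(\pi(\varpi^{-\lambda}w')\Phi_w\bigr).
\end{equation}

\subsection{Pro-\texorpdfstring{$p$}{p} Iwahori fixed vectors}
By \eqref{eq:V}, the group $\Bn\cap wJ_1w^{-1}$ acts trivially on $V$. So a $J_1$-fixed vector in $I$ is determined by its values on $S_r$, and these values are arbitrary. Let $\Phi_{w,\eta}$ be the $J_1$-fixed vector with value $\xi_\eta$ at $w$ and value $0$ at the other permutations. Then $\Phi_{w,0}=\Phi_w$, and \eqref{eq:V} gives
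\begin{equation}\label{eq:torus}
 \pi(\diag(t_1,\dots,t_r))\,\Phi_{w,\eta}=\prod_a\epsilon(t_a)^{-\eta_{w(a)}}\,\Phi_{w,\eta}\qquad(t_a\in\oo^\times).
\end{equation}
Let $\kappa\in S_r$ be the cycle with $\kappa(1)=r$ and $\kappa(a)=a-1$ for $a>1$, and put $\Pi=\kappa\varpi^{-e_1}$. For a given $a<r$, write $s$ for the transposition $(a\ \,a+1)$ and put $x(t)=1+tE_{a,a+1}$.

\begin{lemma}\label{lem:action}
With $i=w(1)$, we have
\begin{equation}\label{eq:rotate}
 \pi(\Pi)\Phi_{w,\eta}=\delta^{1/2}(\varpi^{-e_i})\,z_i\,\Phi_{w\kappa^{-1},\eta+e_i}.
\end{equation}
If $w(a)<w(a+1)$ and $d=\eta_{w(a)}-\eta_{w(a+1)}$, then
\begin{align}
 \Phi_{w,\eta}&=\sum_{t\in\oo/\pp}\pi(sx(t))\,\Phi_{ws,\eta}\label{eq:hecke1}\\
 &=\pi(s)\Phi_{ws,\eta}+\sum_{t\in(\oo/\pp)^\times}\epsilon(t)^d\,\pi(x(t))\,\Phi_{ws,\eta}.\label{eq:hecke2}
\end{align}
\end{lemma}

\begin{proof}
The element $\Pi$ normalizes $J_1$, so the left side of \eqref{eq:rotate} is $J_1$-fixed. For $\tau\in S_r$, its value at $\tau\kappa^{-1}$ is $\Phi_{w,\eta}(\varpi^{-e_{\tau(1)}}\tau)$. Now \eqref{eq:rotate} follows from \eqref{eq:V}.

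For $t\in\oo^\times$ we have the following identity in $K$, written in rows and columns $a$ and $a+1$:
\begin{equation}\label{eq:sl2}
 sx(t)=\begin{pmatrix}0&1\\1&t\end{pmatrix}
 =\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
  \begin{pmatrix}-t^{-1}&0\\0&t\end{pmatrix}
  \begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}.
\end{equation}
The elements $sx(t)$ with $t\in\oo/\pp$ represent $J_1sJ_1/J_1$, so the sum in \eqref{eq:hecke1} is $J_1$-fixed. Its value at $\tau\in S_r$ is $\sum_t\Phi_{ws,\eta}(\tau sx(t))$. If $\tau(a)>\tau(a+1)$, then $\tau sx(t)\in N\tau s$ and $\tau\ne w$, so all terms vanish. If $\tau(a)<\tau(a+1)$ and $t$ is a unit, then $\tau sx(t)\in N\tau J$ by \eqref{eq:sl2} and $\tau\ne ws$, so again the term vanishes. This leaves the term $t=0$, which is $\Phi_{w,\eta}(\tau)$. This proves \eqref{eq:hecke1}.

Finally, substitute \eqref{eq:sl2} in \eqref{eq:hecke1}. The last factor of \eqref{eq:sl2} fixes $\Phi_{ws,\eta}$, and the middle one acts on it by $\epsilon(t)^{-d}$, by \eqref{eq:torus}. Replacing $t$ by $t^{-1}$ gives \eqref{eq:hecke2}.
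\end{proof}

\subsection{The base case and the recurrence relations}
Fix $\theta$. For $\mu\in\Z_{\geqslant0}^r$ and $f\in I$ put
\[
 \lambda=w_\mu\mu-\rho,\qquad \gb_\mu=\varpi^{-\lambda}w_\mu,\qquad
 \W_\mu(f)=\z^\rho\,\delta^{1/2}(\varpi^{-\lambda})\,\Omega_\theta(\pi(\gb_\mu)f).
\]
We write the normalized Whittaker values as arrays of $r$ vertical pairs:
\begin{equation}\label{eq:bracket}
 \begin{bmatrix}w(1)&\cdots&w(r)\\ \mu_1&\cdots&\mu_r\end{bmatrix}_\eta
 =\sigma^{-\ell(w)-\ell(w_\mu)}\,\W_\mu(\Phi_{w,\eta}).
\end{equation}

\begin{proposition}\label{prop:base}
We have $\begin{bmatrix}r&\cdots&2&1\\0&\cdots&0&0\end{bmatrix}_\eta=\one(\eta=\theta)$.
\end{proposition}

\begin{proof}
Here $w=w_\mu=w_0$ and $\lambda=-\rho$. The substitution $x\mapsto\varpi^\rho x\varpi^{-\rho}$ has Jacobian $\delta(\varpi^\rho)^{-1}$, so
\[
 \delta^{1/2}(\varpi^\rho)\int_{N^-}\Phi_{w_0,\eta}(x\varpi^\rho w_0)\psi(x)^{-1}dx
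 =\varpi^\rho\cdot\int_{N^-}\Phi_{w_0,\eta}(xw_0)\psi(\varpi^\rho x\varpi^{-\rho})^{-1}dx .
\]
By the Iwahori factorization of $w_0J_1w_0^{-1}$, we have $xw_0\in\Bn w_0J_1$ exactly when $x\equiv1$ modulo $\pp$. This set has volume $v^{\ell(w_0)}$, and on it the last integrand equals $\xi_\eta$. The result is $v^{\ell(w_0)}\z^{-\rho}\xi_{\eta-\rho}$, whence $\W_0(\Phi_{w_0,\eta})=\sigma^{2\ell(w_0)}\one(\eta=\theta)$.
\end{proof}

\begin{proposition}\label{prop:relations}
Let $\nu\geqslant1$. The following relations hold, where the pairs not shown are the same in every term:
\begin{align}
 \begin{bmatrix}i&\cdots\\ \nu&\cdots\end{bmatrix}_\eta
 &=z_i\begin{bmatrix}\cdots&i\\ \cdots&\nu-1\end{bmatrix}_{\eta+e_i},\tag{R}\label{eq:R}\\
 \begin{bmatrix}\cdots&h&i&\cdots\\ \cdots&0&\nu&\cdots\end{bmatrix}_\eta
 &=\begin{bmatrix}\cdots&i&h&\cdots\\ \cdots&\nu&0&\cdots\end{bmatrix}_\eta
 +\beta\,\one(h<i,\ \eta_h=\eta_i)\begin{bmatrix}\cdots&h&i&\cdots\\ \cdots&\nu&0&\cdots\end{bmatrix}_\eta,\tag{E}\label{eq:E}\\
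 \begin{bmatrix}\cdots&h&i&\cdots\\ \cdots&0&0&\cdots\end{bmatrix}_\eta
 &=\gamma(\eta_h-\eta_i)\begin{bmatrix}\cdots&i&h&\cdots\\ \cdots&0&0&\cdots\end{bmatrix}_\eta\qquad\text{if }h<i.\tag{G}\label{eq:G}
\end{align}
\end{proposition}

\begin{proof}
In each relation, let $\mu$ be the bottom line of the left side.

\emph{The rotation \eqref{eq:R}.} Put $\mu'=(\mu_2,\dots,\mu_r,\mu_1-1)$. Then $r\mu'_{\kappa(j)}+\kappa(j)=m_j-1$ for all $j$, so $w_{\mu'}=w_\mu\kappa^{-1}$. It follows that $w_\mu\mu=w_{\mu'}\mu'+e_{w_\mu(1)}$ and $\gb_\mu=\gb_{\mu'}\Pi$. By \eqref{eq:rotate},
\[
 \W_\mu(\Phi_{w,\eta})=\delta^{1/2}(\varpi^{-e_{w_\mu(1)}})\,\delta^{1/2}(\varpi^{-e_{w(1)}})\,z_{w(1)}\,\W_{\mu'}(\Phi_{w\kappa^{-1},\eta+e_{w(1)}}).
\]
For any $\tau\in S_r$ we have $\delta^{1/2}(\varpi^{-e_{\tau(1)}})=\sigma^{2\tau(1)-r-1}=\sigma^{\ell(\tau)-\ell(\tau\kappa^{-1})}$. So the normalization in \eqref{eq:bracket} absorbs both modular factors, and \eqref{eq:R} follows.

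\emph{Preparation for \eqref{eq:E} and \eqref{eq:G}.} Let the two pairs shown be in positions $a$ and $a+1$. Thus $\mu_a=0$, and we put $\nu=\mu_{a+1}$, now allowing $\nu=0$. Since $m_a<m_{a+1}$, the indices $k=w_\mu(a)$ and $l=w_\mu(a+1)$ satisfy $k>l$, and
\[
 \gb_\mu x(t)\gb_\mu^{-1}=1+\varpi^{\nu-(k-l)}tE_{k,l}\in N^- .
\]
The character $\psi$ is trivial on this element unless $k=l+1$. If $\nu=0$, then $m_{a+1}=m_a+1$, so $k=l+1$ does hold. Hence, for $t\in\oo$ and $f\in I$,
\begin{equation}\label{eq:equivariance}
 \W_\mu(\pi(x(t))f)=\begin{cases}\W_\mu(f)&\text{if }\nu\geqslant1,\\ \psi(t/\varpi)\,\W_\mu(f)&\text{if }\nu=0.\end{cases}
\end{equation}
The top lines occurring in either relation are $w$ and $ws$, for some $w$ with $w(a)<w(a+1)$. Put $\Phi=\Phi_{w,\eta}$, $\Phi'=\Phi_{ws,\eta}$, $d=\eta_{w(a)}-\eta_{w(a+1)}$ and $L=\ell(w)+\ell(w_\mu)$. Then $\W_\mu(\Phi)$ and $\W_\mu(\Phi')$ are $\sigma^L$ and $\sigma^{L+1}$ times the corresponding arrays.

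\emph{The Gauss sum relation \eqref{eq:G}.} Let $\nu=0$. The vector $\pi(s)\Phi'$ is fixed by $x(t)$ for all $t\in\oo$, because $sx(t)s\in J_1$. So $\W_\mu$ vanishes on it, by \eqref{eq:equivariance}. Applying $\W_\mu$ to \eqref{eq:hecke2} and using \eqref{eq:gauss} gives $\W_\mu(\Phi)=q\,g(d)\,\W_\mu(\Phi')$. Since $q\sigma g(d)=\gamma(d)$, this is \eqref{eq:G}.

\emph{The exchange \eqref{eq:E}.} Let $\nu\geqslant1$. Passing from $\mu$ to $s\mu$ replaces $m_a,m_{a+1}$ by $m_{a+1}-1,m_a+1$. No other $m_j$ is congruent to $a$ or $a+1$ modulo $r$, so $w_{s\mu}=w_\mu s$, and its length is $\ell(w_\mu)-1$. Therefore $\W_\mu(\pi(s)f)=\W_{s\mu}(f)$. Also $\W_{s\mu}(\Phi)$ and $\W_{s\mu}(\Phi')$ are $\sigma^{L-1}$ and $\sigma^L$ times the corresponding arrays.

Applying $\W_\mu\circ\pi(s)$ to \eqref{eq:hecke1} and using \eqref{eq:equivariance} gives
\[
 \W_{s\mu}(\Phi)=q\,\W_\mu(\Phi'),
\]
which is \eqref{eq:E} for $h>i$. Applying $\W_\mu$ to \eqref{eq:hecke2} gives
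\[
 \W_\mu(\Phi)=\W_{s\mu}(\Phi')+(q-1)\one(d=0)\,\W_\mu(\Phi')
 =\W_{s\mu}(\Phi')+(1-v)\one(d=0)\,\W_{s\mu}(\Phi),
\]
which is \eqref{eq:E} for $h<i$.
\end{proof}

\section{Main theorem and conclusions}\label{sec:main}

\subsection{The Whittaker value of a cut}
Fix $\mu$ and $\theta$, and let $u$ be an $m$-word. For each color $j$ present at cut $m$, consider the nearest column of color $j$ to the left of the cut. Call it the \emph{next column} of $j$, and let $b_j\leqslant\mu_j$ be its block. We define $\langle u\rangle_m$ to be the array \eqref{eq:bracket} built as follows.
\begin{itemize}
\item First comes a pair $\binom h0$ for each row $h$ that carries a scolor, in decreasing order of $h$. If the scolor is $\ul y$, we set $\eta_h=y$.
\item Then comes a pair $\binom{i}{\mu_j-b_j}$ for each present color $j$, where $i$ is the row that carries $j$. We set $\eta_i=b_j$. These pairs are listed in increasing order of the next columns.
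\end{itemize}

\subsection{The main theorem}

\begin{maintheorem}[{\cite[Theorem~A]{BBBG}}]\label{thm:main}
Let $\mu\in\Z_{\geqslant0}^r$, $\theta\in(\Z/n\Z)^r$ and $w,w'\in S_r$, and put $\lambda=w'\mu-\rho$. Then $w'$ is the permutation $w_\mu$ that records the order of the colors on the top boundary of $\Sys_{\mu,\theta,w}$ if and only if $\lambda$ is $w'$-almost dominant. In that case
\[
 Z(\Sys_{\mu,\theta,w})(\z)=\z^\rho\,\phi_{\theta,w}(\z;\varpi^{-\lambda}w').
\]
\end{maintheorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:dominant}. For an $m$-word $u$, let $Z^\circ_m(u)$ be the reduced partition function of the part of the grid to the left of cut $m$, with $u$ as its right boundary. We claim that
\begin{equation}\label{eq:claim}
 Z^\circ_m(u)=\langle u\rangle_m .
\end{equation}
If $m=0$ and $u$ is the right boundary of $\Sys_{\mu,\theta,w}$, then all $b_j$ are zero, and the array has top line $w$, bottom line $\mu$ and $\eta=0$. So \eqref{eq:claim} reads $Z^\circ(\Sys_{\mu,\theta,w})=\sigma^{-\ell(w)-\ell(w_\mu)}\W_\mu(\Phi_w)$. By Lemma~\ref{lem:gauge} and \eqref{eq:phi}, this is the theorem.

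We prove \eqref{eq:claim} by descending induction on $m$. For $m=M$ no color is present, and both sides equal $\one(u=\theta)$ by Proposition~\ref{prop:base}. For $m<M$, it suffices to show that $\langle u\rangle_m$ is the sum, over the fillings of column $m+1$, of the reduced weight times $\langle u'\rangle_{m+1}$. We follow the cases and notation of Lemma~\ref{lem:column}. Let $h_1>\dots>h_k$ be the rows in which $u$ has a scolor. Note that the next column of each present color other than $j$ is the same at cuts $m$ and $m+1$.

\emph{Case} (a). The color $j$ is not present, and the arrays $\langle u\rangle_m$ and $\langle u\rangle_{m+1}$ are identical.

\emph{Case} (b). Here $b_j=b=\mu_j$. So the array $\langle u\rangle_m$ begins with $\binom{h_1}0\cdots\binom{h_k}0\binom i0$, and $\eta_i=b$. The array $\langle u'\rangle_{m+1}$ differs only in that $i$ is moved to its place in the decreasing sequence $h_1,\dots,h_k$. By \eqref{eq:G}, this move contributes $\gamma(\eta_{h_l}-b)$ for each $h_l<i$. Hence $\langle u\rangle_m=\Gamma(0,i)\langle u'\rangle_{m+1}$.

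\emph{Case} (c). Here $\nu=\mu_j-b\geqslant1$. The array $\langle u\rangle_m$ begins with $\binom{h_1}0\cdots\binom{h_k}0\binom i\nu$, and $\eta_i=b$. Apply \eqref{eq:E} $k$ times to bring $\nu$ to the front. Once the second term of \eqref{eq:E} has been taken, at $h_l$ say, the entry above $\nu$ is $h_l$. This is smaller than all of $h_1,\dots,h_{l-1}$, so the second term cannot occur again. Therefore
\begin{multline*}
 \langle u\rangle_m=\begin{bmatrix}i&h_1&\cdots&h_k&\cdots\\ \nu&0&\cdots&0&\cdots\end{bmatrix}_\eta\\
 +\beta\sum_{\substack{l\,:\,h_l<i\\ \eta_{h_l}=b}}
 \begin{bmatrix}h_l&h_1&\cdots&h_{l-1}&i&h_{l+1}&\cdots&h_k&\cdots\\ \nu&0&\cdots&0&0&0&\cdots&0&\cdots\end{bmatrix}_\eta .
\end{multline*}
In the $l$-th summand, use \eqref{eq:G} to move $i$ to its place among $h_1,\dots,h_{l-1}$. It passes exactly the scolored rows strictly between $h_l$ and $i$, which contributes $\Gamma(h_l,i)$.

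Now apply \eqref{eq:R} to every term. It sends the first pair to the end, lowers $\nu$ to $\mu_j-(b+1)$, and raises the corresponding entry of $\eta$ to $b+1$. This is just what the definition of $\langle\,\cdot\,\rangle_{m+1}$ requires: at cut $m+1$ the next column of $j$ is $m+1+r$, which lies in block $b+1$ and comes after all the other next columns. We obtain
\[
 \langle u\rangle_m=z_i\langle u\rangle_{m+1}+\sum_h\beta z_h\Gamma(h,i)\,\langle u^{(h)}\rangle_{m+1},
\]
where $h$ runs over the rows $h<i$ in which $u$ has $\ul b$, and $u^{(h)}$ is $u$ with rows $h$ and $i$ interchanged. This is the list in Lemma~\ref{lem:column}(c).
\end{proof}

\begin{example}
Take $r=2$, $\mu=(0,1)$ and $w=1$. Relations \eqref{eq:E} and \eqref{eq:R} give
\[
 \begin{bmatrix}1&2\\0&1\end{bmatrix}_{(0,0)}
 =\begin{bmatrix}2&1\\1&0\end{bmatrix}_{(0,0)}+\beta\begin{bmatrix}1&2\\1&0\end{bmatrix}_{(0,0)}
 =z_2\begin{bmatrix}1&2\\0&0\end{bmatrix}_{(0,1)}+\beta z_1\begin{bmatrix}2&1\\0&0\end{bmatrix}_{(1,0)}.
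\]
Apply \eqref{eq:G} and Proposition~\ref{prop:base}, and multiply by $\sigma^{\ell(w)+\ell(w_\mu)}=\sigma$. The Whittaker side of the theorem is
\[
 g(-1)z_2\,\one(\theta=(0,1))+(1-v)z_1\,\one(\theta=(1,0)).
\]
The two terms are the weights of the states in which the color $2$ drops to row $2$ in column $4$ and in column $2$, respectively.
\end{example}

\subsection{Mixed boundary conditions}
It is observed in \cite[Section~4.3]{BBBG} that intertwining operators detect colors and scolors separately, but not their interaction. Equation \eqref{eq:claim} gives a $p$-adic meaning to the boundaries that mix the two: the partition function to the left of any cut is a normalized Whittaker value of a pro-$p$ Iwahori fixed vector. It does not interpret the mixed entries of the R-matrix. Nor does our argument reprove the other results of \cite{BBBG}, namely the solvability of the model and the recurrences for general reductive groups. It shows that Theorem~\ref{thm:main} can be proved without them.

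\end{document}
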